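\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\Y}{\mathcal Y}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\der}{der}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\id}{id}

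\begin{document}
\title{Automorphism groups of toric noncommutative manifolds are Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a torus act smoothly on a closed connected manifold $M$, and let $A=C^\infty(M_\Theta)$ be the continuous inverse algebra obtained by deforming $C^\infty(M)$ with a real skew-symmetric matrix $\Theta$. We prove that the group of $*$-automorphisms of $A$, in its natural topology, is a regular Fr\'echet--Lie group whose Lie algebra consists of all $*$-derivations. There is no condition on $\Theta$ or on the isotropy groups, so the theorem covers all quantum tori and all Connes--Landi spheres. Inner automorphisms and classical diffeomorphisms generate an open subgroup only under a Diophantine condition. For nondegenerate $\Theta$ we also describe the automorphisms far from the identity. As an application we obtain the full noncommutative analog of the automorphism group of a vector bundle as a regular Lie group.\\
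{\sl AMS Classification:} 22E65, 58B34, 46L87
\end{abstract}

\section*{Introduction}

For a closed manifold $M$, the automorphisms of $C^\infty(M)$ form the regular Fr\'echet--Lie group $\Diff(M)$, and the automorphisms of a vector bundle over $M$ form a Lie group extension of an open subgroup of it. In \cite{Ne08}, Neeb carries the second statement over to finitely generated projective modules of a continuous inverse algebra (CIA) $A$. His construction takes as input a Lie group acting smoothly on $A$, because the automorphism group of a CIA need not be a Lie group. This leaves open the first statement: do the standard noncommutative manifolds have diffeomorphism groups that are Lie groups?

The answer is positive for two-dimensional quantum tori with a Diophantine angle. Elliott \cite{El86} showed that each of their $*$-automorphisms is a product of an inner automorphism, a translation and an element of ${\rm SL}_2(\Z)$. Kodaka \cite{Ko90} found other angles for which this is false. The difficulty comes from small divisors. Without a Diophantine condition the inner derivations are not closed in the space of all derivations (cf.\ \cite{BEJ84}), and the linearization of the commutation relations does not have closed range. Conditions of the same kind appear in the classification theorems of \cite{CEGJ85} and \cite{EL07}.

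In this paper we answer the question for all toric noncommutative manifolds, that is, for the algebras $A=C^\infty(M_\Theta)$ of Rieffel \cite{Ri93} and Connes--Landi \cite{CL01}. Our main result (Theorem~\ref{main}) reads as follows.

\medskip\noindent
{\it For every smooth torus action on a closed connected manifold $M$ and every $\Theta$, the topological group $\Aut^*(A)$ of $*$-automorphisms of $A$ is a regular Fr\'echet--Lie group. It acts smoothly on $A$, and its Lie algebra is the space of all $*$-derivations of $A$.}
\medskip

\noindent
To our knowledge this is new already for two-dimensional quantum tori with a Liouville angle. Regularity is not a formal consequence of completeness of the model space \cite{HS26}. It implies in particular that every $*$-derivation of $A$ generates a flow.

The proof also shows what the group looks like. The matrix $\Theta$ determines a closed subgroup $\Gamma$ of the torus $T$, and we prove in Section~\ref{s2} that
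$$\der(A)=C^\infty(M,\h)^T\rtimes{\cal V}(M)^\Gamma_\C ,$$
where $\h$ is the closure of the inner derivations of the quantum torus. For $M=T$ this decomposition is due to Bratteli, Elliott and Jorgensen \cite{BEJ84}. Near the identity, $\Aut^*(A)$ is a corresponding product of gauge transformations and $\Gamma$-equivariant diffeomorphisms.

The starting point for our charts is to describe an automorphism $\alpha$ by the derivations $\alpha\delta_j\alpha^{-1}$, where the $\delta_j$ generate the torus action. They commute, so they form a flat connection on $T$ with values in $\der(A)$. The flatness equation involves the de Rham differential of $T$, which has no small divisors. In Section~\ref{s3} we solve it with Kuranishi's method \cite{Ku65}, use symmetry to gain regularity as Ebin and Marsden do \cite{EM70}, and recover automorphisms from connections by Moser's trick \cite{Mo65}. In Section~\ref{s4} the classical directions are separated off with the determinant of de la Harpe and Skandalis \cite{dHS84} and Palais' averaging of nearby actions \cite{Pa61}.

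Section~\ref{s5} explains the role of the Diophantine condition and describes all automorphisms when $\Theta$ is nondegenerate. In Section~\ref{s6} we return to projective modules. We make no claim about automorphisms that do not preserve the involution.

\subsection*{Preliminaries and notation}

Lie groups and regularity are understood as in \cite{Mi84,Ne08}. We use freely that a map between open subsets of Fr\'echet spaces is smooth if and only if it takes smooth curves to smooth curves, as well as the exponential law for smooth maps \cite{KM97}. For a Fr\'echet $*$-algebra $A$, we write $\Aut^*(A)$ for the group of continuous $*$-automorphisms and $\der(A)$ for the space of continuous derivations. (For the algebras below, continuity is automatic \cite[\S\S2,3]{EL07}.) A subscript $\R$ on a space of derivations denotes the $*$-derivations in it.

We put $I=[0,1]$, $e(t)=e^{2\pi it}$ and $T=\R^n/\Z^n$. The standard basis of $\R^n$ is $\eps_1,\dots,\eps_n$. For $k\in\Z^n$ let $|k|=\sum|k_j|$, and for $\gamma\in T$ let $|\gamma|$ be the Euclidean distance to $0$. Actions of $T$ on Fr\'echet spaces are written $\sigma_x$, with generators $\delta_1,\dots,\delta_n$. If the action is smooth, each vector has a rapidly convergent expansion $v=\sum v_k$, where $v_k$ has \emph{weight} $k$, i.e., $\sigma_xv_k=e(k\cdot x)v_k$.

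Throughout, $M$ is a closed connected manifold with a smooth action of $T$, and $\sigma_xf(m)=f(x.m)$ for $f\in C^\infty(M):=C^\infty(M,\C)$. We assume that the action is effective, which can be arranged by passing to a quotient torus. The set $M_0$ of points with trivial stabilizer is then open and dense, and $M_0/T$ is connected. Moreover, there is an embedding $z=(z_1,\dots,z_N)\colon M\to\C^N$ with $|z_j|<\frac12$ such that each $z_j$ has a weight $l_j$ (see \cite{Br72} for these facts). We fix such a map.

\section{Toric noncommutative manifolds}\label{s1}

In this section we introduce the algebras, together with the topology and the smooth curves of their automorphism groups.

\begin{definition}\label{torus}
Let $\Theta$ be a real skew-symmetric $n\times n$ matrix and $\bar B$ the universal $C^*$-algebra generated by unitaries $u_1,\dots,u_n$ with $u_iu_j=e(\Theta_{ij})u_ju_i$. The torus acts by $\sigma_xu_j=e(x_j)u_j$, and the \emph{quantum torus} $B$ is the algebra of smooth vectors. Each weight space is spanned by a unitary $u^k$, and
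$$u^ku^l=e(k\cdot\Theta l)\,u^lu^k .$$
The topology of $B$ is defined by the norms $\|\sum b_ku^k\|_s=\sum(1+|k|)^s|b_k|$. We write $\|\cdot\|$ for the $C^*$-norm and $\tau$ for the faithful trace obtained by averaging over $T$. We put
$$\gamma_k:=\Theta k+\Z^n\in T,\qquad\Gamma:=\overline{\{\gamma_k:k\in\Z^n\}},\qquad\Lambda:=\{k:\gamma_k=0\}.$$
Then $\Lambda$ is the annihilator of $\Gamma$. We call $\Theta$ \emph{nondegenerate} if $\Lambda=0$, i.e., $\Gamma=T$.
\end{definition}

Let $\E$ be the average over $\Gamma$ on $\bar B$. Its range is the center. We have $[u^k,u^l]=0$ for $k+l\in\Lambda$, and for $k\notin\Lambda$ some $[u_j,u_j^{-1}u^k]$ is a nonzero multiple of $u^k$. So $B\cap\ker\E$ is the closed span of the commutators. Hence $\E(bb')=\E(b'b)$, and $\E$ commutes with $\Aut^*(B)$.

Since $\Lambda$ is free and the $u^r$, $r\in\Lambda$, are central, we may choose the phases so that $u^{k+r}=u^ku^r$ for $k\in\Z^n$ and $r\in\Lambda$. Then $u^ku^l=\omega(k,l)u^{k+l}$, where $\omega(k,l)$ depends only on the classes of $k$ and $l$ modulo $\Lambda$.

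\begin{definition}
The \emph{toric noncommutative manifold} defined by $M$ and $\Theta$ is the Fr\'echet $*$-algebra
$$A=C^\infty(M_\Theta):=\{a\in C^\infty(M,B):a(x.m)=\sigma_x(a(m))\}$$
with the pointwise operations and the pointwise action of $T$. We put $G:=\Aut^*(A)$ and $\g:=\der(A)_\R$.
\end{definition}

This description is taken from \cite{CDV02}. By equivariance, $A$ is also the space of smooth equivariant maps $M\to\bar B$, and its topology is given by the norms of the Banach algebras $C^s(M,\bar B)$. So $A$ is a locally $m$-convex CIA, and linear differential equations in $A$ can be solved by iterated integrals. The map $f\mapsto\sum f_ku^k$ is an isomorphism $C^\infty(M)\to A$ of Fr\'echet spaces. It identifies the product of $A$ with $f\times f'=\omega(k,l)ff'$, for $f,f'$ of weights $k,l$. For $m\in M_0$, evaluation at $m$ maps $A$ onto $B$.

\begin{example}
For $\Theta=0$ we obtain $C^\infty(M)$, and for $M=T$ we obtain $B$. Linear actions on spheres give the Connes--Landi spheres. The smooth crossed product $C^\infty(M')\rtimes\Z^d$ by $d$ elements of a torus acting on $M'$ is obtained from $M=M'\times\R^d/\Z^d$.
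\end{example}

\begin{remark}\label{classical}
A continuous linear map commuting with $\Gamma$ preserves the $\Gamma$-isotypic components. On these, the products and involutions of $A$ and $C^\infty(M)$ differ by constants. Therefore the centralizer $G^\Gamma$ consists of the maps $\phi(f)=f\circ\phi_M$, where $\phi_M$ is a $\Gamma$-equivariant diffeomorphism. Likewise $\fv:=\der(A)^\Gamma$ is the space ${\cal V}(M)^\Gamma_\C$ of invariant complex vector fields. The standard chart of $\Diff(M)$, formed with a $\Gamma$-invariant metric, makes $G^\Gamma$ a regular Fr\'echet--Lie group with Lie algebra $\fv_\R$.
\end{remark}

\begin{lemma}\label{gen}
There are unitaries $U_1,\dots,U_p\in A$ and a continuous linear map $a\mapsto(c_\nu(a))$ from $A$ to the rapidly decreasing sequences on $\Z^p$ such that $a=\sum_\nu c_\nu(a)U^\nu$, where $U^\nu:=U_1^{\nu_1}\cdots U_p^{\nu_p}$.
\end{lemma}

\begin{proof}
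Let $\Delta\subseteq\C^N$ be the closed unit polydisc and $v_j:=u^{l_j}$. For $f\in C^\infty(\Delta)$, with components $f_\mu$ under the rotations of the $N$ coordinates, put
$$Q(f):=\sum_{\mu\in\Z^N}(f_\mu\circ z)\,v_1^{\mu_1}\cdots v_N^{\mu_N}\in A .$$
The map $Q$ is continuous. It sends $f^1\otimes\cdots\otimes f^N$ to $f^1(Z_1)\cdots f^N(Z_N)$, where $Z_j:=z_jv_j\in A$ is normal. Write $v_1^{\mu_1}\cdots v_N^{\mu_N}=q(\mu)u^{\sum\mu_jl_j}$ with $|q(\mu)|=1$.

Given $a\in A\cong C^\infty(M)$, extend it to a function $\tilde a$ on $\C^N$ supported in $\frac12\Delta$, depending linearly and continuously on $a$. Then $f:=\sum\overline{q(\mu)}\tilde a_\mu$ is smooth, is supported in $\frac12\Delta$, and satisfies $Q(f)=a$. Expand $f$ in a Fourier series on $[-\pi,\pi]^{2N}$ and apply $Q$. This gives the assertion for $U_{2j-1}=\exp(i\,{\rm Re}\,Z_j)$ and $U_{2j}=\exp(i\,{\rm Im}\,Z_j)$.
\end{proof}

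We topologize $G$ and $\der(A)$ by the injections
$$\alpha\mapsto(\alpha(U_j),\alpha^{-1}(U_j))_j\in A^{2p},\qquad D\mapsto(DU_j)_j\in A^p,$$
and we call a map into $G$ \emph{smooth} if it is smooth as a map into $A^{2p}$.

\begin{proposition}\label{curves}
{\rm(a)} $G$ is a topological group and $\der(A)$ is a Fr\'echet space. The actions of $G$ on $A$ and on $\der(A)$, and of $\der(A)$ on $A$, are jointly continuous.

{\rm(b)} Products and inverses of smooth curves in $G$ are smooth. If $\alpha_t$, $a_t$, $D_t$ are smooth curves in $G$, $A$, $\der(A)$, then $\alpha_t(a_t)$, $\alpha_tD_t\alpha_t^{-1}$ and $\alpha_t^{-1}\dot\alpha_t\in\g$ are smooth.
\end{proposition}

\begin{proof}
Let $w$ be a $p$-tuple of unitaries of $A$, possibly depending smoothly on $t$. By the Leibniz rule, each derivative of order $r$ of $w^\nu$ with respect to $(t,m)$ has $C^*$-norm at most $C(1+|\nu|)^r$. Here $C$ depends only on bounds for the derivatives of $w$ up to order $r$. Hence $\sum c_\nu(a)w^\nu$ is continuous in $(w,a)$ and smooth along smooth curves. For $w=\alpha(U)$ this sum is $\alpha(a)$.

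Similarly $\|D(U^\nu)\|_{C^s}\le C_s(1+|\nu|)^{s+1}\sum_j\|DU_j\|_{C^s}$. So $Da=\sum c_\nu(a)D(U^\nu)$ is jointly continuous, and $\der(A)$ is closed in $A^p$. The remaining assertions follow by evaluating on the $U_j$.
\end{proof}

Thus the topology of $G$ is that of pointwise convergence of $\alpha$ and $\alpha^{-1}$, and neither it nor the notion of smoothness depends on the $U_j$. On $G^\Gamma$ both agree with those of $\Diff(M)$, as one sees by evaluating on the $z_j$. For $A=B$ we may take $U_j=u_j$.

\section{The Lie algebra of derivations}\label{s2}

We now determine $\der(A)$. The main point is an estimate that is uniform near the singular orbits.

\begin{definition}
Let $\h\subseteq\der(B)$ be the closure of $\ad B$, with the norms $\|D\|_s:=\sum_j\|u_j^{-1}Du_j\|_s$ and the action of $T$ by conjugation. Let $\fk:=C^\infty(M,\h)^T$ be the space of smooth equivariant maps. It acts on $A$ pointwise by derivations.
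\end{definition}

The space $\h$ is an ideal, and $\tau\circ D=0$ for $D\in\h$. Its weight spaces are $\C\ad u^k$, so they vanish for $k\in\Lambda$. In particular $\E(u_j^{-1}Du_j)=0$ for $D\in\h$. The formula
$$(\ad u^k)(u^l)=(1-e(l\cdot\Theta k))\,u^ku^l$$
shows that $\|\ad u^k\|_s$ is comparable to $|\gamma_k|(1+|k|)^s$, and that the coefficient on the right has modulus at most $|l|\,\|\ad u^k\|_0$. Summing over $k$, we get for $D,D'\in\h$
\begin{equation}\label{first}
\|Db\|_0\le\|D\|_0\|b\|_1,\qquad\|[D,D']\|_0\le4\|D\|_1\|D'\|_1,
\end{equation}
and
\begin{equation}\label{ltwo}
\Big(\sum_l|(Db)_l|^2\Big)^{1/2}\le\|D\|_0\Big(\sum_l|l|^2|b_l|^2\Big)^{1/2}.
\end{equation}
The elements of $\fk$ are the series $\sum_{k\notin\Lambda}g_k\ad u^k$, where $g_k\in C^\infty(M)$ has weight $k$ and $|\gamma_k|g_k$ is rapidly decreasing in $C^\infty(M)$.

\begin{lemma}\label{division}
Consider $z$ as a map into $\R^{2N}$. For each $s$ there is a constant $C_s$ such that
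$$|\gamma|\,\|g\|_{C^s}\le C_s\|g\cdot(z-z\circ\gamma)\|_{C^{s+1}}\quad\text{for all }\gamma\in T,\ g\in C^\infty(M).$$
\end{lemma}

\begin{proof}
Consider the maps $(z-z\circ\gamma)/|\gamma|$, $\gamma\neq0$, and the maps $\xi z$, where $\xi$ is the vector field generated by a unit vector of $\R^n$. Together they form a compact subset $\cal F$ of $C^\infty(M,\R^{2N})$. An isometry or a Killing field of a connected Riemannian manifold is determined by its $1$-jet at one point. Since the action is effective and $z$ is an embedding, no $F\in\cal F$ vanishes at a point together with its differential.

We claim that $\|g\|_{C^s}\le C_s\|gF\|_{C^{s+1}}$ for $F\in\cal F$. By compactness it suffices to estimate $g$ near a point $m_0$, for $F$ near some $F_0$. If a component of $F_0$ is nonzero at $m_0$, we divide by the corresponding component of $F$. Otherwise some component has nonzero differential at $m_0$. The corresponding component of $F$ is then the first coordinate $y_1$ of a chart that depends continuously on $F$ and whose image contains a fixed cube centered at $0$. The estimate follows from
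$$g(y)=\int_0^1\partial_1(y_1g)(ty_1,y_2,\dots)\,dt.\qedhere$$
\end{proof}

\begin{lemma}\label{twisted}
If $k\notin\Lambda$, then each $D\in\der(A)$ of weight $k$ is $\ad(gu^k)$ for a function $g\in C^\infty(M)$ of weight $k$.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_k$. Define a continuous operator $\partial$ on $C^\infty(M)$ by $D(fu^l)=(\partial f)u^ku^l$ for $f$ of weight $l$. The Leibniz rule for $D$ becomes $\partial(ff')=(\partial f)f'+(f\circ\gamma)\partial f'$. Exchanging $f$ and $f'$ gives
$$(\partial f)(f'-f'\circ\gamma)=(\partial f')(f-f\circ\gamma).$$
On the dense open set where $\gamma.m\neq m$ there is therefore a unique smooth function $g$ with
\begin{equation}\label{partial}
\partial f=g\cdot(f-f\circ\gamma)\quad\text{for all }f .
\end{equation}
It has weight $k$, so $g\circ\gamma=e(k\cdot\Theta k)g=g$. It remains to extend $g$ smoothly over the fixed points of $\gamma$, since \eqref{partial} then says that $D=\ad(gu^k)$.

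Near a fixed point choose coordinates in which $\gamma$ is an orthogonal map, necessarily different from the identity. Let $V\neq0$ be the space of real linear functions of the form $f-f\circ\gamma$ with $f$ linear. For $0\neq y\in V$ the function $gy$ extends smoothly, by \eqref{partial}. If $\dim V=1$, then $\gamma$ is the reflection in the hyperplane $y=0$ and $gy$ is odd. If there is a $y'\in V$ independent of $y$, then $(gy)y'=(gy')y$. In both cases $gy$ vanishes on the hyperplane $y=0$, so it is smoothly divisible by $y$.
\end{proof}

\begin{theorem}\label{der}
As a topological Lie algebra, $\der(A)=\fk\rtimes\fv$. The ideal $\fk$ is the closure of $\ad A$, and hence is invariant under $G$.
\end{theorem}

\begin{proof}
The map $\fk\times\fv\to\der(A)$ is continuous. It is injective because evaluation at points of $M_0$ is surjective and $\fk^\Gamma=0$. Let $D=\sum D_k\in\der(A)$. Then $\sum_{k\in\Lambda}D_k\in\fv$. For $k\notin\Lambda$ we have $D_k=\ad(g_ku^k)$ by Lemma~\ref{twisted}. Let $\partial_k$ be the corresponding operator in \eqref{partial}. Lemma~\ref{division} gives
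$$|\gamma_k|\,\|g_k\|_{C^s}\le C_s'\sum_j\big(\|\partial_kz_j\|_{C^{s+1}}+\|\partial_k\bar z_j\|_{C^{s+1}}\big).$$
Up to phases, $\partial_kz_j$ and $\partial_k\bar z_j$ are Fourier components of the fixed elements $D(z_ju^{l_j})$ and $D(\bar z_ju^{-l_j})$. So they decrease rapidly in $k$, and $\sum_{k\notin\Lambda}D_k\in\fk$. By the Open Mapping Theorem the map is a topological isomorphism. Finally, $\fk$ contains $\ad A$, and the partial sums of the Fourier series of an element of $\fk$ are inner.
\end{proof}

\section{Flows and flat connections on quantum tori}\label{s3}

In this section we construct the automorphisms of $B$ that belong to $\h$. They will be applied to $A$ pointwise.

\begin{proposition}\label{flow}
Let $P$ be a finite-dimensional manifold, $J\ni0$ an open interval and $D\colon P\times J\to\h_\R$ a smooth map. Then there is a unique smooth map $\beta\colon P\times J\to\Aut^*(B)$ with $\partial_t\beta=D\beta$ and $\beta(p,0)=\id$. The same holds for the equation $\partial_t\beta=\beta D$.
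\end{proposition}

\begin{proof}
The inner products $\langle b,b'\rangle_s:=\sum_{|\mu|\le s}\tau((\delta^\mu b)^*\delta^\mu b')$ define the topology of $B$. An element $D\in\h_\R$ is skew-symmetric for $\langle\cdot,\cdot\rangle_0$, because $\tau\circ D=0$. The commutator $[\delta^\mu,D]$ is a linear combination of operators $D'\delta^\nu$ with $|\nu|<|\mu|$, where $D'\in\h$ is a derivative of $D$ of order at most $|\mu|$. So \eqref{ltwo} yields
\begin{equation}\label{energy}
|{\rm Re}\,\langle Db,b\rangle_s|\le C_s\|D\|_s\langle b,b\rangle_s .
\end{equation}
Let $\Pi_r$ be the projection onto the weights $|k|\le r$. It is orthogonal for all these inner products. By \eqref{energy}, the solutions of the finite-dimensional equations $\dot b=\Pi_rD(p,t)b$, $b(t')=\Pi_rb'$, are bounded in $B$ on compact intervals, uniformly in $r$. So are their derivatives. Bounded subsets of $B$ are relatively compact, so by Arzel\`a--Ascoli a subsequence converges to a solution of $\dot b=D(p,t)b$, $b(t')=b'$.

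By \eqref{energy} this solution is unique, and the solution operators $S_p(t,t')$ are equicontinuous on compact sets of parameters. Products and adjoints of solutions are solutions. Hence $S_p(t,t')$ is a $*$-automorphism with inverse $S_p(t',t)$. Equicontinuity, the differential equation and the identity
$$S_p(t,t')-S_q(t,t')=\int_{t'}^tS_p(t,r)\big(D(p,r)-D(q,r)\big)S_q(r,t')\,dr$$
show that $(p,t,t',b)\mapsto S_p(t,t')b$ is continuous, with partial derivatives
$$\partial_tS=D(p,t)S,\quad\partial_{t'}S=-SD(p,t'),\quad\partial_pS=\int_{t'}^tS_p(t,r)\,\partial_pD(p,r)\,S_p(r,t')\,dr .$$
If this map is $C^j$, these formulas show that it is $C^{j+1}$. So it is smooth, and we put $\beta(p,t)=S_p(t,0)$. The second equation is solved by the inverse of the solution for $-D$.
\end{proof}

\begin{definition}
For $V=B$ or $V=\h$, let $\Omega^q(V):=\bigwedge^q\R^n\otimes V$, normed by summing over components. For $Y=\sum\eps_j\otimes Y_j\in\Omega^1(\h)$ and $\eta\in\Omega^q(V)$, put
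$$d\eta:=\sum\eps_j\wedge\delta_j\eta,\qquad Y\cdot\eta:=\sum\eps_j\wedge Y_j\eta,\qquad d_Y\eta:=d\eta+Y\cdot\eta,$$
where $\h$ acts on itself by the bracket. The \emph{curvature} of $Y$ is
$$F(Y):=dY+\tfrac12Y\cdot Y=\sum_{i<j}\eps_i\wedge\eps_j\otimes[\delta_i+Y_i,\delta_j+Y_j],$$
and $Y$ is \emph{flat} if $F(Y)=0$. We define $h\colon\Omega^q(V)\to\Omega^{q-1}(V)$ to be $0$ in weight $0$, and contraction with $k/(2\pi i\,k\cdot k)$ in weight $k\neq0$.
\end{definition}

We have $Y\cdot Y'=Y'\cdot Y$ for $Y,Y'\in\Omega^1(\h)$. The Jacobi identity gives $d_YF(Y)=0$, and $d_Y^2=0$ for flat $Y$. Further $h^2=0$. Since $\h$ has no vectors of weight $0$,
$$dh+hd=\id\quad\text{on }\Omega(\h).$$
All these operations are equivariant and compatible with the involutions.

The operator $h$ gains the derivative that is lost in \eqref{first}: $\|h\eta\|_1\le C\|\eta\|_0$. We can therefore fix $\rho>0$ such that
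\begin{equation}\label{small}
\|h(Y\cdot\eta)\|_1\le\tfrac1{2\rho}\|Y\|_1\|\eta\|_1
\end{equation}
for both choices of $V$. We put
$$L_Y\eta:=\eta+h(Y\cdot\eta),\qquad\kappa(Y):=Y+\tfrac12h(Y\cdot Y),$$
and note that
\begin{equation}\label{kappa}
\kappa(Y)=dhY+hF(Y).
\end{equation}

\begin{lemma}\label{inverse}
{\rm(a)} For $\|Y\|_1<\rho$ the operator $L_Y$ is invertible on $\Omega(V)$, and $(Y,\eta)\mapsto L_Y^{-1}\eta$ is smooth. Moreover $L_Y^{-1}\circ\ad=\ad\circ L_Y^{-1}$ on $\Omega(B)$.

{\rm(b)} $\kappa$ is injective on the ball $\|Y\|_1<\rho$. It has a smooth equivariant right inverse $\kappa^{-1}$ from the ball $\|Y\|_1<\rho/2$ into this ball.

{\rm(c)} If $\|Y\|_1<\rho$ and $\eta\in\Omega(\h)$ satisfies $h\eta=0$ and $d_Y\eta=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
Consider first the Banach completions with respect to $\|\cdot\|_1$. By \eqref{small} we have $\|L_Y-\id\|\le\frac12$, and $L_Y$ is the differential of $\kappa$ at $Y$. So the Neumann series and the contraction principle give the two inverses as smooth equivariant maps on these completions.

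The space $\Omega(V)$ is the space of smooth vectors in its completion, and the norms $\|\delta^\mu\eta\|_1$ define its topology. Hence a curve $c$ in the completion is a smooth curve in $\Omega(V)$ if and only if $(t,x)\mapsto\sigma_xc(t)$ is smooth as a map into the completion. Smooth equivariant maps preserve this property. So both inverses restrict to smooth maps of the Fr\'echet spaces. The last assertion in (a) holds because $\ad$ commutes with $h$ and $[D,\ad b]=\ad(Db)$.

In (c) we have $L_Y\eta=\eta-hd\eta=dh\eta=0$.
\end{proof}

\begin{proposition}\label{chart}
Let $W:=\{\psi\in\h_\R:\|d\psi\|_1<\rho/2\}$ and $\Y(\psi):=\kappa^{-1}(d\psi)\in\Omega^1(\h_\R)$.

{\rm(a)} $\Y(\psi)$ is flat and $h\Y(\psi)=\psi$. Conversely, each flat $Y\in\Omega^1(\h_\R)$ with $\|Y\|_1<\rho$ and $hY\in W$ equals $\Y(hY)$.

{\rm(b)} There is a smooth equivariant map $\beta\colon W\to\Aut^*(B)$ with $\beta(0)=\id$,
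$$\beta(\psi)\delta_j\beta(\psi)^{-1}=\delta_j+\Y(\psi)_j\quad\text{and}\quad\tfrac d{dt}\beta(t\psi)=-\big(L_{\Y(t\psi)}^{-1}\psi\big)\circ\beta(t\psi).$$
\end{proposition}

\begin{proof}
(a) For $Y=\Y(\psi)$ we have $hY=h\kappa(Y)=hd\psi=\psi$. So \eqref{kappa} gives $hF(Y)=0$. Since also $d_YF(Y)=0$, Lemma~\ref{inverse}(c) shows that $Y$ is flat. The converse follows from \eqref{kappa} and the injectivity of $\kappa$.

(b) Put $Y_t:=\Y(t\psi)$ and $X_t:=-L_{Y_t}^{-1}\psi\in\h_\R$. The form $\eta:=\dot Y_t+d_{Y_t}X_t$ satisfies
$$h\eta=\psi+L_{Y_t}X_t=0,\qquad d_{Y_t}\eta=\tfrac d{dt}F(Y_t)=0 .$$
Hence $\eta=0$, that is, $\dot Y_{t,j}=[X_t,\delta_j+Y_{t,j}]$. Let $\beta_t$ solve $\dot\beta_t=X_t\beta_t$, $\beta_0=\id$ (Proposition~\ref{flow}). Then $\beta_t^{-1}(\delta_j+Y_{t,j})\beta_t$ has derivative zero, so it equals $\delta_j$. We put $\beta(\psi):=\beta_1$. Uniqueness of solutions shows that $\beta(t\psi)=\beta_t$ and that $\beta$ is equivariant. By Proposition~\ref{flow}, $\beta$ takes smooth curves to smooth curves.
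\end{proof}

\begin{remark}\label{pointwise}
A smooth equivariant map $g\colon M\to\Aut^*(B)$ acts on $A$ by $(ga)(m)=g(m)a(m)$. We call such automorphisms \emph{gauge transformations}. All constructions of this section are smooth and equivariant, and $T$ acts pointwise on $A$ and on $\fk$. So we may apply them at each point of $M$, and we keep the same notation.

In this way, Proposition~\ref{flow} holds with $\fk_\R$ and $G$ in place of $\h_\R$ and $\Aut^*(B)$, and the solutions are gauge transformations. Proposition~\ref{chart} gives a smooth, and in particular continuous, map
$$\beta\colon W_M:=\{\psi\in\fk_\R:\psi(M)\subseteq W\}\to G$$
that satisfies the same two formulas.
\end{remark}

\section{The Lie group structure}\label{s4}

It remains to show that every automorphism near the identity is, in a unique way, a product of an element of $G^\Gamma$ and some $\beta(\psi)$. Both existence and uniqueness rest on the following lemma.

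\begin{lemma}\label{rigid}
Let $c_t$ be a smooth curve in $G$, defined near $I$, with $c_0=\id$. Assume that $D_t:=c_t^{-1}\dot c_t$ lies in $\fk_\R$ and that $\|D_t(m)\|_0<1$ for $t\in I$, $m\in M$. If $c_1\in G^\Gamma$, then $c_1=\id$.
\end{lemma}

\begin{proof}
A curve is determined by $c_0$ and $c_t^{-1}\dot c_t$. So $c_t$ is a gauge transformation by Remark~\ref{pointwise}. Fix $m\in M_0$ and $j$, and put $y_t:=u_j^{-1}c_t(m)(u_j)$. The universal property of $\bar B$ shows that $c_t(m)$ is contractive for the $C^*$-norm. Hence $\|\dot y_t\|\le\|D_t(m)\|_0<1$, so $\|y_t-1\|<1$, and $\log y_t\in\bar B$ is defined by the power series. Since $\E$ is tracial and commutes with $c_t(m)$,
$$\tfrac d{dt}\E(\log y_t)=\E(y_t^{-1}\dot y_t)=c_t(m)\,\E\big(u_j^{-1}D_t(m)u_j\big)=0 .$$
Evaluation at $m$ is surjective, so $c_1(m)$ commutes with $\Gamma$, and $y_1$ is $\Gamma$-invariant. Therefore $\log y_1=\E(\log y_1)=0$. Thus $c_1(m)=\id$ on the dense set $M_0$.
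\end{proof}

\begin{proposition}\label{product}
The map $\Psi(\phi,\psi):=\phi\circ\beta(\psi)$ restricts to a homeomorphism from an open neighborhood of $(\id,0)$ in $G^\Gamma\times W_M$ onto an open identity neighborhood in $G$. Both it and its inverse take smooth curves to smooth curves.
\end{proposition}

\begin{proof}
The map $\Psi$ is continuous and preserves smooth curves. Suppose that $\Psi(\phi,\psi)=\Psi(\phi',\psi')$, and let $c_t:=\beta(t\psi)\beta(t\psi')^{-1}$. Then $c_1\in G^\Gamma$. Moreover $c_t^{-1}\dot c_t$ lies in $\fk_\R$ and tends to $0$, uniformly on $I$, as $\psi,\psi'\to0$. For small $\psi,\psi'$, Lemma~\ref{rigid} gives $\beta(\psi)=\beta(\psi')$. Then $\Y(\psi)=\Y(\psi')$, so $\psi=\psi'$ and $\phi=\phi'$.

Thus $\Psi$ is injective near $(\id,0)$. It now suffices to construct, near $\id\in G$, a continuous right inverse of $\Psi$ that preserves smooth curves and maps $\id$ to $(\id,0)$. Each object constructed below depends continuously on $\alpha\in G$, and smoothly along smooth curves. We shrink the neighborhood of $\id$ finitely many times.

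{\bf Step 1: A torus action on $M$.} By Theorem~\ref{der},
$$\alpha\delta_j\alpha^{-1}=\xi_j+Y_j\quad\text{with }\xi_j\in\fv_\R,\ Y_j\in\fk_\R .$$
The vector fields $\xi_j$ commute because $\fk$ is an ideal. Let $r_x$, $x\in\R^n$, be their joint flow on $M$, and define $\tilde\sigma_x\in G^\Gamma$ by $\tilde\sigma_xf=f\circ r_x$. For fixed $j$, the curve $c_t:=\alpha\sigma_{t\eps_j}\alpha^{-1}\tilde\sigma_{t\eps_j}^{-1}$ satisfies
$$c_t^{-1}\dot c_t=\tilde\sigma_{t\eps_j}Y_j\tilde\sigma_{t\eps_j}^{-1}\in\fk_\R,\qquad c_1=\tilde\sigma_{\eps_j}^{-1}\in G^\Gamma .$$
For $\alpha$ near $\id$, Lemma~\ref{rigid} applies and gives $r_{\eps_j}=\id$. So $r$ is an action of $T$. It commutes with $\Gamma$, and it is the given action if $\alpha=\id$.

{\bf Step 2: Conjugating it to the given action.} Let $T$ act on $\C^N$ with the weights $l_j$, and let $\pi$ be an equivariant retraction of a tubular neighborhood of $z(M)$ onto $z(M)\cong M$. For $\alpha$ near $\id$,
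$$\phi_M(m):=\pi\Big(\int_T(-x).z(r_xm)\,dx\Big)$$
defines a diffeomorphism near the identity. It commutes with $\Gamma$ and satisfies $\phi_M(r_xm)=x.\phi_M(m)$. The corresponding $\phi\in G^\Gamma$ therefore satisfies $\phi^{-1}\xi_j\phi=\delta_j$. For $\alpha':=\phi^{-1}\alpha$ we obtain
$$\alpha'\delta_j\alpha'^{-1}=\delta_j+Y_j',\qquad Y_j':=\phi^{-1}Y_j\phi\in\fk_\R .$$

{\bf Step 3: The gauge transformation.} The derivations $\delta_j+Y_j'$ commute, so $Y'$ is flat at each point of $M$. For $\alpha$ near $\id$, Proposition~\ref{chart} gives $Y'=\Y(\psi')$ with $\psi':=hY'\in W_M$. Then $\phi':=\beta(\psi')^{-1}\alpha'$ commutes with all $\delta_j$, and hence with $T$. By Remark~\ref{classical}, $\phi'(a)=a\circ\phi'_M$ for a $T$-equivariant diffeomorphism $\phi'_M$. With $\psi:=\psi'\circ\phi_M'^{-1}$ we have $\beta(\psi')\phi'=\phi'\beta(\psi)$. Therefore $\alpha=\Psi(\phi\phi',\psi)$.
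\end{proof}

\begin{theorem}\label{main}
For every $M$ and every $\Theta$, the topological group $G=\Aut^*(C^\infty(M_\Theta))$ is a regular Fr\'echet--Lie group. It acts smoothly on $A$, and the derived action is an isomorphism of its Lie algebra onto $\g=\der(A)_\R$. A map $p\mapsto\alpha_p$ from a Fr\'echet manifold to $G$ is smooth if and only if $p\mapsto\alpha_p^{\pm1}(a)$ is smooth for each $a\in A$.
\end{theorem}

\begin{proof}
Combining Proposition~\ref{product} with a chart of $G^\Gamma$, we obtain a chart of $G$ at $\id$, modeled on $\fv_\R\times\fk_\R$. We take its left translates as an atlas. By Propositions~\ref{curves} and \ref{product}, the chart changes preserve smooth curves, so they are smooth. Thus $G$ is a manifold with the given topology, and its smooth curves are those of Section~\ref{s1}. This proves the last assertion. Proposition~\ref{curves}(b) now shows that multiplication, inversion and the action on $A$ are smooth.

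By Proposition~\ref{chart}(b), $\frac d{dt}\big|_{t=0}\beta(t\psi)=-\psi$. So, in our chart, the derived action is $(\xi,\psi)\mapsto\xi-\psi$. It is a homomorphism of Lie algebras, as for any smooth representation, and it is a topological isomorphism onto $\g$ by Theorem~\ref{der}.

To prove regularity, let $D_t=\xi_t+Y_t$ be a smooth curve $I\to\g=\fv_\R\oplus\fk_\R$ that depends smoothly on a real parameter. By Seeley's extension theorem (cf.\ \cite{KM97}) we may assume that it is defined for all $t\in\R$. Solve $\phi_t^{-1}\dot\phi_t=\xi_t$ in $G^\Gamma$, and then $c_t^{-1}\dot c_t=\phi_tY_t\phi_t^{-1}$ by Remark~\ref{pointwise}, both with initial value $\id$. Then $\alpha_t:=c_t\phi_t$ satisfies $\alpha_t^{-1}\dot\alpha_t=D_t$ and is smooth in $t$ and the parameter. Hence the evolution map $C^\infty(I,\g)\to G$ exists and preserves smooth curves, so it is smooth.
\end{proof}

\section{Inner automorphisms and global structure}\label{s5}

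We first compare $G$ with the subgroup that one would expect from Elliott's theorem,
$$G_{\rm el}:=\{\Ad(w)\circ\phi:w\in A\text{ unitary},\ \phi\in G^\Gamma\}.$$

\begin{proposition}
For $\psi\in W_M$ we have $\beta(\psi)\in G_{\rm el}$ if and only if $\psi\in\ad A$. The closure of $G_{\rm el}$ is always open. The group $G_{\rm el}$ itself is open if and only if there are $c,s>0$ with
\begin{equation}\label{dio}
|\gamma_k|\ge c(1+|k|)^{-s}\quad\text{for all }k\notin\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi=\ad a$, where we may take $a^*=-a$. Put $a_t:=-L_{\Y(t\psi)}^{-1}a$, and solve $\dot w_t=a_tw_t$, $w_0=1$, in the unitary group of $A$. Lemma~\ref{inverse}(a) and Proposition~\ref{chart}(b) give $\beta(\psi)=\Ad(w_1)$. Conversely, if $\beta(\psi)=\Ad(w)\phi$, then $\delta_j+\Y(\psi)_j\in\phi\delta_j\phi^{-1}+\ad A$. Comparing components in $\fk\oplus\fv$, we see that $\Y(\psi)$ is inner, and so is $\psi=h\Y(\psi)$.

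By Proposition~\ref{product} and Theorem~\ref{der}, $G_{\rm el}$ is therefore dense in an identity neighborhood, and it is open if and only if $\fk=\ad A$. A series $\sum g_k\ad u^k\in\fk$ is inner if and only if $g_k$ is rapidly decreasing. This always holds under \eqref{dio}. If \eqref{dio} fails, choose distinct $k_i\notin\Lambda$ with $|\gamma_{k_i}|\le(1+|k_i|)^{-i}$. On an invariant open subset $T\times O$ of $M_0$ put $g_{k_i}(x,y):=e(k_i\cdot x)\chi(y)$, where $0\neq\chi\in C_c^\infty(O)$. Then $\sum_ig_{k_i}\ad u^{k_i}$ lies in $\fk$ and is not inner.
\end{proof}

Thus the phenomenon found by Kodaka occurs arbitrarily close to the identity, on every $M$, as soon as \eqref{dio} fails. For nondegenerate $\Theta$, however, the small automorphisms $\beta(\psi)$ account for it completely. Steps 2 and 3 of the next proof adapt the treatment of flat connections in \cite{El86,CEGJ85}. Step 1 replaces the Diophantine hypothesis of those papers.

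\begin{theorem}\label{global}
Let $A'$ be defined by data $(M',T',\Theta')$, and assume that $\Theta$ and $\Theta'$ are nondegenerate. Let $\alpha\colon A'\to A$ be a continuous $*$-isomorphism. Then $T'$ can be identified with $T$ in such a way that $\Theta'-\Theta$ is integral, so that $B'=B$, and
$$\alpha(a)=\beta(\psi)\,g\,(a\circ\phi_M)\quad\text{for }a\in A'.$$
Here $\phi_M\colon M\to M'$ is an equivariant diffeomorphism, $g$ is a gauge transformation whose values are inner, and $\psi$ may be taken in any given $0$-neighborhood of $\fk_\R$.
\end{theorem}

\begin{proof}
Since $\Gamma=T$, the center of $A$ is $A^T=C^\infty(M)^T$. The center of $\fv_\R={\cal V}(M)^T$ is spanned by the $\delta_j$. Indeed, let $\xi$ be central. For invariant $f$ we have $0=[\xi,f\delta_1]=(\xi f)\delta_1$, so $\xi=\sum f_j\delta_j$ on $M_0$ with invariant functions $f_j$. These are annihilated by all invariant vector fields, and $M_0/T$ is connected, so they are constant.

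By Theorem~\ref{der}, $\alpha$ induces an isomorphism $\fv'_\R\to\fv_\R$, and hence an isomorphism of the centers. So there is a basis $\delta_1',\dots,\delta_n'$ of the Lie algebra of $T'$ with
$$\alpha\delta_j'\alpha^{-1}=\delta_j+Y_j,\qquad Y\in\Omega^1(\fk_\R)\text{ flat}.$$

{\bf Step 1: Making $Y$ inner.} Let $Y'$ be obtained from $Y$ by deleting the Fourier components with $|k|\le r$. Then $Y-Y'$ is inner, and $Y'\to0$ as $r\to\infty$. Since $\ad A$ is an ideal, $F(Y')=\ad b$ for some $b\in\Omega^2(A)$. For large $r$, the element $\psi:=hY'$ lies in $W_M$ and in the given neighborhood, and $\|Y'(m)\|_1<\rho$ for all $m$. Put $Y'':=\Y(\psi)$ and $S:=\frac12(Y'+Y'')$. By \eqref{kappa},
$$L_S(Y'-Y'')=\kappa(Y')-\kappa(Y'')=hF(Y')=\ad(hb).$$
Lemma~\ref{inverse}(a) requires only $S$ to be small, not $b$. It gives $Y'-Y''=\ad(L_S^{-1}hb)$. Hence $Y-\Y(\psi)$ is inner. Replacing $\alpha$ by $\beta(\psi)^{-1}\alpha$, we may assume that $Y_j=\ad a_j$, where $a_j\in A$, $a_j^*=-a_j$ and $\tau(a_j(m))=0$ for all $m$.

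{\bf Step 2: Holonomy.} Consider the operators $\nabla_j:=\delta_j+a_j$ on $A$, where $a_j$ acts by left multiplication. The commutator $[\nabla_i,\nabla_j]$ is multiplication by $\delta_ia_j-\delta_ja_i+[a_i,a_j]$. This element is central and has trace zero at each point, so it vanishes.

The operator $\nabla_j$ generates the one-parameter group $c_{j,t}\sigma_{t\eps_j}$, where the unitaries $c_{j,t}\in A$ solve $\dot c_{j,t}=c_{j,t}\sigma_{t\eps_j}(a_j)$, $c_{j,0}=1$. These groups commute with all $\nabla_i$ and with each other. In particular $c_{j,1}$ is annihilated by all $\delta_i+\ad a_i$. So $\alpha^{-1}(c_{j,1})$ is $T'$-invariant, and $c_{j,1}$ is central. For any vector field $X$ on $M$,
$$\tfrac d{dt}\tau(c_{j,t}^{-1}Xc_{j,t})=X\tau(c_{j,t}^{-1}\dot c_{j,t})=X\tau(a_j)=0 .$$
Hence $c_{j,1}$ is a constant. After adding imaginary constants to the $a_j$, we have $c_{j,1}=1$.

{\bf Step 3: Removing $Y$.} For each $m$, the operators $\delta_j+a_j(m)$ now generate an action $V^m$ of $T$ on $B$, which depends smoothly on $m$. It satisfies
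$$V^m_x(bb')=V^m_x(b)\sigma_x(b'),\qquad V^m_x(b)^*V^m_x(b')=\sigma_x(b^*b').$$
Multiplying a nonzero weight vector on the right by a suitable $u^k$, we obtain a fixed vector $w\neq0$. If $w'$ is also fixed, then $w^*w'\in\C$. So we may normalize $w^*w=1$, and then $w$ is unitary because $\tau$ is a faithful trace. It follows that the fixed space is $\C w$.

Averaging over $V^m$ shows that $w=w(m)$ can locally be chosen smoothly in $m$. Hence $g(m):=\Ad w(m)$ is a well defined smooth map on $M$. It is equivariant because the $a_j$ are. From $\delta_jw=-a_jw$ we get $g\delta_jg^{-1}=\delta_j+\ad a_j$.

{\bf Step 4: The classical part.} The isomorphism $\alp:=g^{-1}\alpha$ intertwines $\delta_j'$ with $\delta_j$. Both torus actions are faithful, so this identifies $T'$ with $T$, and $\alp$ preserves weights. For all $k,l$ there are elements of weights $k,l$ with nonzero product, as one sees at a point of $M_0$. Hence $e(k\cdot\Theta'l)=e(k\cdot\Theta l)$, and we may identify $B'$ with $B$. As in Remark~\ref{classical}, $\alp$ is then an equivariant isomorphism $C^\infty(M')\to C^\infty(M)$, so it is induced by an equivariant diffeomorphism.
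\end{proof}

\section{Semilinear automorphisms of projective modules}\label{s6}

By Theorem~\ref{main}, the construction of \cite{Ne08} can be applied to the whole group $G$. Let $E$ be a finitely generated projective right $A$-module. Let $\hat G$ be the group of pairs $(\Phi,\alpha)$, where $\alpha\in G$ and $\Phi$ is a topological linear automorphism of $E$ with $\Phi(sa)=\Phi(s)\alpha(a)$. We write $G_E$ for its image in $G$.

\begin{corollary}
The subgroup $G_E$ is open, and $\hat G$ is a regular Fr\'echet--Lie group acting smoothly on $E$. The sequence
$$1\to\GL_A(E)\to\hat G\to G_E\to1$$
is an extension of Lie groups. The Lie algebra of $\hat G$ consists of all pairs $(\nabla,D)\in\End_\C(E)\times\g$ with $\nabla(sa)=\nabla(s)a+s\,Da$.
\end{corollary}

\begin{proof}
Apart from regularity, these assertions are proved in \cite[Prop.~3.1, Thm.~3.3, Props.~3.4 and 4.7]{Ne08} for any Lie group acting smoothly on a CIA. The algebra $\End_A(E)$ is a locally $m$-convex Fr\'echet CIA, so its unit group $\GL_A(E)$ is regular \cite{GN12}. An extension of a regular Lie group by a regular Lie group is regular \cite[Thm.~38.6]{KM97}.
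\end{proof}

\begin{remark}
For $\Theta=0$, the group $\hat G$ is the automorphism group of a vector bundle. In general, the last assertion of Theorem~\ref{main} shows that every smooth action of a Fr\'echet--Lie group on $A$ by $*$-automorphisms is a morphism of Lie groups into $G$. The extension that \cite{Ne08} attaches to such an action is the pull-back of $\hat G$.
\end{remark}

\end{document}
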